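\documentclass[UKenglish,10pt,conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\mathbb{P}}
\newcommand{\act}{\mathsf{Act}}
\newcommand{\coin}{\mathsf{coin}}
\newcommand{\tv}{\operatorname{tv}}
\newcommand{\Dil}{\operatorname{Dil}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\PP}{\mathrm{PP}}
\newcommand{\NP}{\mathrm{NP}}

\title{Inapproximability of Probabilistic Trace Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
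Probabilistic trace distance, the total variation distance between the
trace distributions of labelled Markov chains, is the basic linear-time
behavioural metric on probabilistic systems. One can decide in
polynomial time whether it is~$0$ and whether it is~$1$, and the
hardness proofs for approximation in the literature require
exponentially small error. We show that the hardness persists at the
coarsest precision: It is PP-hard to tell whether the distance between
a given chain and the fair coin is exponentially close to~$0$ or
exponentially close to~$1$. Approximation within any constant
below~$1/2$ is thus \#P-hard. More generally, we determine the
approximability threshold for every fixed specification. If the
atomless part of its trace distribution has mass~$\kappa$, then every
error above~$\kappa/2$ is achievable in polynomial time, and every
error below~$\kappa/2$ is \#P-hard to achieve. It follows that, unless
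$\NP=\PP$, trace distance has no short and efficiently checkable
winning strategies or distinguishing formulae, even approximate ones.
The proof rests on a finite-state amplifier that turns an exponentially
small change in a likelihood ratio into an almost maximal change in
distance, using polynomially many states.
\end{abstract}

\section{Introduction}

\noindent Behavioural distances replace the question whether two
systems behave alike with the question how far apart they are. For
labelled Markov chains, also known as hidden Markov models, the
branching-time answer is the bisimilarity distance, which is computable
in polynomial time~\cite{CBW12}. The linear-time answer is the
\emph{probabilistic trace distance}: the largest difference between the
probabilities that the two systems assign to a property of traces.
Forster, Schr\"oder and Wild~\cite{FSW24} use this distance as a running
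example for their generic Spoiler-Duplicator games. They close by asking
how winning strategies can be calculated, and how distinguishing
formulae can be obtained from them.

For trace distance, one has to settle for approximate answers, since
comparing the distance with a threshold is
undecidable~\cite{Kiefer18}. There are reasons to hope that rough
answers are cheap. Distance~$0$ and distance~$1$ are both decidable in
polynomial time~\cite{Tzeng92,CK14}. Approximation is \#P-hard when the
error bound is written in binary, but the chains used to prove this are
acyclic, and on acyclic chains sampling achieves any inverse polynomial
error efficiently~\cite{Kiefer18}.

We show that for general chains, even the roughest answer is as hard as
exact counting. It is PP-hard to distinguish distance at most~$2^{-n}$
from distance at least $1-2^{-n}$, on chains of size polynomial in~$n$
(Theorem~\ref{thm:gap}). This holds over two letters, with all
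transition probabilities being multiples of~$1/4$, and with one of the
two systems being the one-state fair coin. We then let the second system
be an arbitrary fixed specification, and locate the additive error at
which the problem passes from \#P-hard to polynomial time
(Theorem~\ref{thm:fixed}). For the questions about games, the
consequence is negative: Unless $\NP=\PP$, neither upper nor lower
bounds on trace distance have polynomial-size certificates that are
checkable in polynomial time, however much constant slack is allowed
(Corollary~\ref{cor:certificates}).

The main ingredient is an amplifier (Theorem~\ref{thm:amplifier}) that
alternates two operations on a random source. \emph{Repetition} runs
the source a geometrically distributed number of times, which gives its
likelihood ratio a power-law tail. \emph{Dilution} runs the source only
with a tiny probability~$a$, and otherwise runs a fair decoy. After
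dilution only the tail matters, and it is weighted by~$a^\alpha$, where
$\alpha$ is the tail exponent. A small change in~$\alpha$ therefore
causes a much larger change in the exponent at the next level. Each
operation contains its argument just once, so that polynomially many
levels cost only polynomially many states.

\paragraph*{Related Work} NP-hardness of computing trace distance is due
to Lyngs{\o} and Pedersen~\cite{LP02}, and NP-hardness of approximation
with error given in binary to Cortes, Mohri and Rastogi~\cite{CMR07}.
Chen and Kiefer~\cite{CK14} show that the distance can be approximated
effectively. The closest result to ours is Kiefer's~\cite{Kiefer18}
mentioned \#P-hardness, which comes with a PSPACE upper bound for chains
that emit finite words. For words of a given length, written in unary, a
randomized approximation scheme with relative error follows from work of
Bhattacharyya et al.~\cite{BCFM26}. Algorithms that compute
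distinguishing formulae for certain branching-time distances are given
by Forster et al.~\cite{FSWKN26}. Gap amplification for total variation
distance goes back to the polarization lemma of Sahai and
Vadhan~\cite{SV03}, which concerns circuits and multiplies their size at
every step. Our proof borrows several ideas from probability theory. The
equation that determines the tail exponent is the classical
Cram\'er-Lundberg condition, familiar from the work of Kesten and
Goldie~\cite{Kesten73,Goldie91}. We extract the tail by the Mellin
transform method~\cite{FGD95}, and compare sources in Blackwell's
order~\cite{Blackwell53}. In logarithmic coordinates, our recursion is a
smoothed relative of the Derrida-Retaux model of
depinning~\cite{DR14}, which suggested the construction. Variants of
that model with geometric offspring are exactly
solvable~\cite{LZ24,AHM25}; we use no results about them.

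\section{Preliminaries}

\noindent We fix notation for trace distance and counting problems, and
introduce the operations on sources. Proofs omitted from the main text
are given in the appendix.

\subsection{Probabilistic Trace Distance}

\noindent A \emph{labelled Markov chain} over a finite alphabet~$\act$
consists of a finite set~$S$ of states and a map~$\gamma$ that assigns
to each state a distribution on $\act\times S$, with rational
probabilities. A state~$x$ induces a probability measure~$\Tr_x$ on the
set $\act^\omega$ of traces. We write
$\tv(\mu,\nu)=\sup_E|\mu(E)-\nu(E)|$ for total variation distance.

\begin{defn}
For states $x,y$, let $d_H(x,y)$ be the total variation distance between
the distributions of the first~$H$ letters under $\Tr_x$ and~$\Tr_y$.
The \emph{probabilistic trace distance} is $d(x,y)=\sup_H d_H(x,y)$.
\end{defn}

\noindent This is the definition used in~\cite{FSW24}. Equivalently,
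$d(x,y)=\tv(\Tr_x,\Tr_y)$~\cite{CK14}.

\begin{expl}
The \emph{fair coin} is the chain over $\{0,1\}$ whose only
state~$\coin$ emits each letter with probability~$1/2$. Thus
$d(x,\coin)$ is the best advantage that any statistical test has in
telling~$x$ from a perfect source of randomness.
\end{expl}

\subsection{Counting Problems}

\noindent A language is in $\PP$ if one can map each instance, in
polynomial time, to a Boolean circuit that outputs~$0$ on more than half
of its inputs iff the instance is positive. The class $\PP$ contains
$\NP$ and is closed under complement, and a $\PP$ oracle suffices to
compute every \#P function in polynomial time~\cite{AB09}. Hardness for
\#P refers to Turing reductions. We use the following normal form, whose
idea is due to Ehrenfeucht and Karpinski~\cite{EK90}. The \emph{bias} of
a polynomial~$q$ over $\mathbb F_2$ in~$n$ variables is
$\eta=2^{-n}\sum_{\xi\in\mathbb F_2^n}(-1)^{q(\xi)}$.

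\begin{lem}\label{lem:bias}
Let $L\in\PP$. From an instance~$I$ one can compute in polynomial time a
polynomial $q=q_1+\dots+q_m$ over~$\mathbb F_2$ whose bias is positive
if $I\in L$ and negative otherwise. Here $m\ge4$ is a power of two, and
each~$q_j$ is a monomial or~$0$.
\end{lem}

\subsection{Experiments}

\begin{defn}
A \emph{fragment}~$P$ is a finite set of states with a start state and a
distinct exit state. Each state other than the exit has four
equiprobable, not necessarily distinct transitions, each emitting a bit,
and the exit is reached almost surely. We write $P(w)$ for the
probability that exactly the word~$w$ is emitted, and $|P|$ for the
number of states. A fragment~$U$ is \emph{fair} if every state other
than the exit has a unique $0$-successor and a unique $1$-successor,
each taken with probability~$1/2$.

An \emph{experiment} is a pair $(P,U)$ of fragments such that~$U$ is
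fair and $P(w)>0$ implies $U(w)>0$. Its \emph{likelihood ratio} is the
random variable $X=P(w)/U(w)$, where~$w$ is drawn from~$U$.
\end{defn}

\noindent The words emitted by a fair fragment form a prefix-free set,
and $U(w)=2^{-|w|}$ for each of them. Likelihood ratios are non-negative
and have mean~$1$. We \emph{close} a fragment by turning its exit into
the state~$\coin$.

\begin{lem}\label{lem:close}
Let $(P,U)$ have likelihood ratio~$X$, and let~$x$ be the start state of
the closure of~$P$. Then $d(x,\coin)=\tv(P,U)=\frac12\E|X-1|$. For every
non-negative~$X$ of mean~$1$,
\begin{equation}\label{eq:hellinger}
 1-\E\sqrt X\;\le\;\tfrac12\E|X-1|\;\le\;\sqrt{2(1-\E\sqrt X)}.
\end{equation}
Moreover, the word emitted by any fragment~$P$ has expected length at
most $8^{|P|}$.
\end{lem}

\begin{defn}
Let $X\ge0$ have mean~$1$, and let $0<a<1$ and $T>0$. The
\emph{dilution} and the \emph{repetition} of~$X$ are
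\[
 \Dil_aX=1-a+aX,\qquad \Rep_TX=X^{(1)}\cdots X^{(G)}.
\]
Here the $X^{(i)}$ are independent copies of~$X$, and~$G$ is an
independent geometric variable of mean~$T$, taking the value $g\ge0$
with probability $T^g/(1+T)^{g+1}$.
\end{defn}

\noindent Both variables again have mean~$1$. For $X>0$, summing the
geometric series gives
\begin{equation}\label{eq:geometric}
 \E(\Rep_TX)^z=\frac1{1-T(\E X^z-1)}
 \qquad\text{whenever } T(\E X^{\re z}-1)<1 .
\end{equation}
The point of the next lemma is that~$|P|$ is never multiplied.

\begin{lem}\label{lem:realize}
From an experiment $(P,U)$ with likelihood ratio~$X$, one can construct
in polynomial time
\begin{enumerate}
\item for $a=2^{-c}$, with $c\ge1$ in unary, an experiment $(P',U')$
  with likelihood ratio $\Dil_aX$, where $|P'|\le|P|+|U|+O(c)$ and
  $|U'|\le|U|+O(c)$;
\item for $T=2^b/r-1$, with integers $0<r<2^b$ and~$b$ in unary, an
  experiment $(P',U')$ with likelihood ratio $\Rep_TX$, where
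  $|P'|\le|P|+O(b)$ and $|U'|\le|U|+O(b)$.
\end{enumerate}
\end{lem}

\noindent For non-negative variables of mean~$1$, we write
$X\preceq X'$ if $\E g(X)\ge\E g(X')$ for all concave
$g\colon[0,\infty)\to[0,\infty)$. Intuitively, $X'$ is the more
informative of the two.

\begin{lem}\label{lem:order}
If $X\preceq X'$ and $T\le T'$, then $\Dil_aX\preceq\Dil_aX'$ and
$\Rep_TX\preceq\Rep_{T'}X'$.
\end{lem}

\section{Tail Exponents}

\noindent We now determine the effect of one repetition followed by one
dilution. Throughout this section and the next, $K\ge K_0$ is a power of
two, and
\[
 h=\frac1{4K},\qquad \delta=h^{13},\qquad c=h^{-15},\qquad a=2^{-c},
 \qquad J=[6/5,8/5].
\]
All constants implicit in $O$, $\Omega$ and~$\Theta$ are absolute,
and~$K_0$ is a sufficiently large absolute constant. Quantities written
as $\Omega(\cdot)$ or $\Theta(\cdot)$ are non-negative. Put
\[
 \varphi_\theta(y)=(1+y)^\theta-1-\theta y,\qquad
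 \omega_\sigma(y)=\min(|y|^2,|y|^\sigma),
\]
so that $\E Y^\theta-1=\E\varphi_\theta(Y-1)$ whenever~$Y$ has mean~$1$.
For $\max(1,\re\theta)<\re z<2$, the Mellin transform of
$\varphi_\theta$ is
\[
 M(\theta,z)=\int_0^\infty\varphi_\theta(y)\,y^{-z-1}\,dy .
\]
For $\theta<z$ in~$J$, two integrations by parts lead to a Beta
integral, and give
\begin{equation}\label{eq:gamma}
 M(\theta,z)=\frac1{z-\theta}\cdot
 \frac{\theta(\theta-1)\,\Gamma(2-z)\,\Gamma(1+z-\theta)}
      {z(z-1)\,\Gamma(2-\theta)} .
\end{equation}
For such $\theta,z$ we put
$D(\theta,z)=\partial_\theta M(\theta,z)/M(\theta,z)$.

\begin{lem}\label{lem:kernel}
Let $\sigma\in J$, $0\le\re\theta\le\sigma$, and $y\ge-1/2$.
\begin{enumerate}
\item\label{k:phi} We have $\varphi_\sigma(y)=\Theta(\omega_\sigma(y))$,
  $|\varphi_\theta(y)|\le O(1+|\theta|^2)\,\omega_\sigma(y)$, and
  $|\varphi_\theta'(y)|\le O(1+|\theta|^2)\,|y|$.
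\item\label{k:decay} If $\sigma+h/4\le\re z\le8/5$, then
  $|M(\theta,z)|\le O((1+|\theta|^2)/h)\cdot
  \min(1,e^{|\im\theta|-|\im z|})$.
\item\label{k:real} If $\theta,z\in J$ and $0<z-\theta\le2h$, then
  $M(\theta,z)$ and $D(\theta,z)$ are $\Theta(1/(z-\theta))$, and the
  partial derivatives of $\ln M$ and $\ln D$ are $O(1/(z-\theta))$.
\item\label{k:sign} For $z\in J$ and real~$\tau$, we have
  $-M(1/2,z)=\Theta(1)$ and
  $-\re M(1+i\tau,z)=\Omega(\min(\tau^2,1))$.
\end{enumerate}
\end{lem}

\begin{defn}
Let $Y\ge1/2$ be non-constant of mean~$1$, and let
$\alpha\in[1.24,1.51]$ satisfy $\E Y^{\alpha+h/2}<\infty$. Put
\[
 T(Y,\alpha)=\frac1{\E Y^\alpha-1},\qquad
 \psi(z)=T(Y,\alpha)\,(\E Y^z-1),\qquad
 \rho(Y,\alpha)=\psi'(\alpha).
\]
The pair $(Y,\alpha)$ is \emph{$B$-regular} if
\[
 \text{(R1)}\quad\psi(\alpha+h/2)\le1/h,\qquad\qquad
 \text{(R2)}\quad\re\psi(1+i\tau)\le-h^{10}
 \ \text{ for } h^4\le|\tau|\le B .
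\]
\end{defn}

\begin{rem}
The function~$\psi$ is holomorphic for $\re z<\alpha+h/2$, with
$\psi(1)=0$ and $\psi(\alpha)=1$. By~\eqref{eq:geometric}, $T(Y,\alpha)$
is the mean number of repetitions for which the moments of the
repetition blow up exactly at order~$\alpha$. We therefore think
of~$\alpha$ as a tail exponent. Condition~(R2) keeps $\ln Y$ from being
concentrated near a lattice, which would make the tail oscillate.
\end{rem}

\noindent Variables close to~$1$ provide the base case.

\begin{lem}\label{lem:small}
Let~$Y$ have mean~$1$ and variance $v>0$, with $|Y-1|\le h^{17}$, and
put $F(\theta)=\E Y^\theta-1$. On~$J$ we have $F=\Theta(v)$,
$F'=\Theta(v)$ and $F''=O(v)$. Moreover, $(Y,\alpha)$ is
$h^{-16}$-regular for every $\alpha\in[1.24,1.51]$.
\end{lem}

\begin{lem}\label{lem:pole}
Let $(Y,\alpha)$ be $B$-regular, where $B\ge1$. Then
$1\le\rho(Y,\alpha)\le O(h^{-2})$, and~$\alpha$ is the only zero of
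$1-\psi$ in the rectangle $|\re z-\alpha|\le\delta$, $|\im z|\le B$. On
the boundary of this rectangle, and on the whole line
$\re z=\alpha-\delta$, we have $|1-\psi|\ge\delta/2$.
\end{lem}

\begin{proof}
On the real axis~$\psi$ is convex, so
$\psi'(\alpha)\ge1/(\alpha-1)\ge1$ and $\psi(\alpha-\delta)\le1-\delta$.
As $\re\psi(z)\le\psi(\re z)$, the claim about the line follows.

By Lemma~\ref{lem:kernel}.\ref{k:phi} and~(R1), we have
$|\psi(z)|=O(\psi(\alpha+h/2))=O(1/h)$ for $|z-\alpha|<h/2$. Cauchy's
estimates give $\psi'=O(h^{-2})$ and $\psi''=O(h^{-3})$ for
$|z-\alpha|\le h/4$. Hence, for $|z-\alpha|\le2h^4$,
\[
 |1-\psi(z)|\ge(1-O(h))\,|z-\alpha|\ge|z-\alpha|/2 .
\]
This covers the points $z=\sigma+i\tau$ of the rectangle with
$|\tau|\le h^4$. At the remaining points we use $Y^{\sigma-1}\ge1/2$
and~(R2):
\[
 \psi(\sigma)-\re\psi(z)
 =T(Y,\alpha)\,\E\big[Y^\sigma(1-\cos(\tau\ln Y))\big]
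 \ge-\tfrac12\re\psi(1+i\tau)\ge h^{10}/2 .
\]
Since $\psi(\sigma)\le1+O(\delta h^{-2})=1+O(h^{11})$, we obtain
$\re(1-\psi(z))\ge h^{10}/4\ge\delta/2$.
\end{proof}

\noindent The next result says that after repetition and dilution,
only~$\alpha$ and $\rho(Y,\alpha)$ remain visible, up to an
exponentially small error.

\begin{prop}\label{prop:renormalize}
Let $(Y,\alpha)$ be $B$-regular, where $2c\le B\le h^{-16}$, and put
$Z=\Dil_a\Rep_{T(Y,\alpha)}Y$. For $0\le\re\theta\le\alpha-h/3$ and
$|\im\theta|\le B-c$,
\begin{equation}\label{eq:renormalize}
 \E Z^\theta-1=\frac{a^\alpha}{\rho(Y,\alpha)}
 \big(M(\theta,\alpha)+R(\theta)\big),
 \qquad\text{where }|R(\theta)|\le2^{-K^2}.
\end{equation}
\end{prop}

\begin{proof}
Write $X=\Rep_{T(Y,\alpha)}Y$. By~\eqref{eq:geometric},
$\E X^{\alpha-\delta}$ is finite, and $\E X^z=1/(1-\psi(z))$ on the line
$\re z=\alpha-\delta$. The bound on~$\varphi'_\theta$ in
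Lemma~\ref{lem:kernel}.\ref{k:phi} gives
$|\varphi_\theta(aX-a)-\varphi_\theta(aX)|\le h^{-O(1)}a^2(X+1)$. So
$\E Z^\theta-1$ differs from $\E\varphi_\theta(aX)$ by at most
$h^{-O(1)}a^2$.

We apply Lemma~\ref{lem:kernel}.\ref{k:decay} with $\sigma=\alpha-h/3$.
It shows that $M(\theta,\cdot)$ is absolutely integrable along the line
$\re z=\alpha-\delta$. Mellin inversion and Fubini's theorem thus yield
\[
 \E\varphi_\theta(aX)=\frac1{2\pi i}\int_{\re z=\alpha-\delta}
 \frac{M(\theta,z)\,a^z}{1-\psi(z)}\,dz .
\]
Replace the part of the line with $|\im z|\le B$ by the other three
sides of the rectangle of Lemma~\ref{lem:pole}. The only singularity
crossed is at~$\alpha$, where $1-\psi$ has a simple zero. It contributes
$M(\theta,\alpha)\,a^\alpha/\psi'(\alpha)$.

On the new contour, $|1-\psi|\ge\delta/2$. The right side of the
rectangle has length~$2B$ and contributes at most
$h^{-O(1)}a^{\alpha+\delta}$. On the horizontal sides and the two
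infinite rays, we have $|a^z|\le a^{\alpha-\delta}$ and
$|\im z|-|\im\theta|\ge c+(|\im z|-B)$. These parts therefore contribute
at most
$h^{-O(1)}a^{\alpha-\delta}e^{-c}\le h^{-O(1)}a^{\alpha+\delta}$.
Finally, $a^2\le a^{\alpha+\delta}$ and $\psi'(\alpha)=O(h^{-2})$, so
\[
 |R(\theta)|\le h^{-O(1)}a^\delta=h^{-O(1)}2^{-16K^2}\le2^{-K^2}.
 \qedhere
\]
\end{proof}

\begin{cor}\label{cor:step}
In the setting of Proposition~\ref{prop:renormalize},
\begin{equation}\label{eq:half}
 1-\E\sqrt Z=\Theta\big(a^\alpha/\rho(Y,\alpha)\big).
\end{equation}
If moreover $\alpha'\ge1.24$ and $0.9h\le\alpha-\alpha'\le1.1h$, then
$(Z,\alpha')$ is $(B-c)$-regular, and
\begin{align}
 \ln T(Z,\alpha')&=c\alpha\ln2+\ln\rho(Y,\alpha)-\ln M(\alpha',\alpha)
   +O(2^{-K^2}),\label{eq:stepT}\\
 \ln\rho(Z,\alpha')&=\ln D(\alpha',\alpha)+O(2^{-K^2}).\label{eq:steprho}
\end{align}
\end{cor}

\begin{proof}
Equation~\eqref{eq:half} is~\eqref{eq:renormalize} at $\theta=1/2$,
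combined with Lemma~\ref{lem:kernel}.\ref{k:sign}. We have
$Z\ge1-a\ge1/2$ and $\alpha'+h/2<\alpha-h/3$. By
Lemma~\ref{lem:kernel}.\ref{k:real}, both $M(\alpha',\alpha)$ and
$M(\alpha'+h/2,\alpha)$ are $\Theta(1/h)$. So~\eqref{eq:renormalize} at
$\theta=\alpha'$ shows that~$Z$ is non-constant, and
gives~\eqref{eq:stepT}. The function~$\psi$ that belongs to
$(Z,\alpha')$ is
\[
 \theta\mapsto
 \frac{M(\theta,\alpha)+R(\theta)}{M(\alpha',\alpha)+R(\alpha')}.
\]
Its value at $\alpha'+h/2$ is $O(1)$, which gives~(R1). For
$h^4\le|\tau|\le B-c$, its real part at $1+i\tau$ is at most
$-\Omega(h^9)$ by Lemma~\ref{lem:kernel}.\ref{k:sign}, which gives~(R2).
Finally, $R$ is holomorphic on the disc of radius~$h/2$
around~$\alpha'$, so $R'(\alpha')=O(2^{-K^2}/h)$. As
$\partial_\theta M(\alpha',\alpha)=\Theta(h^{-2})$, this
proves~\eqref{eq:steprho}.
\end{proof}

\section{Amplifying Trace Distance}

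\noindent The amplifier is tuned to two positive reference values
$A,A'$. Its repetition parameters are chosen so that an input matching
these values would pass, in the absence of error terms, through the tail
exponents
\[
 \beta_k=3/2-kh\qquad(0\le k\le K).
\]

\begin{defn}
Put $D_0=A'/A$ and $D_k=D(\beta_k,\beta_{k-1})$ for $1\le k<K$, and let
\[
 T_0^*=\frac1A,\qquad
 T_{k+1}^*=\frac{a^{-\beta_k}D_k}{M(\beta_{k+1},\beta_k)}
 \quad(0\le k<K),\qquad
 T_{K+1}^*=a^{-\beta_K}.
\]
A \emph{schedule} for $(A,A')$ is a sequence $T_0,\dots,T_{K+1}$ with
$|\ln(T_k/T_k^*)|\le4^{-K}$ for all~$k$. Its \emph{output} on an
input~$Y_0$ is~$X_{K+1}$, where
\[
 X_k=\Rep_{T_k}Y_k,\qquad Y_{k+1}=\Dil_aX_k .
\]
\end{defn}

\begin{thm}\label{thm:amplifier}
Let~$Y_0$ have mean~$1$, with $|Y_0-1|\le h^{17}$, and put
$F(\theta)=\E Y_0^\theta-1$. Suppose that
\[
 F(3/2)=Ae^u,\qquad 2^{-K}\le|u|\le h^{10},\qquad
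 |\ln(F'(3/2)/A')|\le|u|/h .
\]
Let~$X$ be the output on~$Y_0$ of a schedule for $(A,A')$. Then
$\frac12\E|X-1|\ge1-2^{-K}$ if $u>0$, and $\frac12\E|X-1|\le2^{-K}$ if
$u<0$.
\end{thm}

\begin{proof}
The actual tail exponents may soon leave the range in which our
estimates hold. We therefore compare the schedule with one whose
exponents are prescribed. Put
\[
 e_k=-\operatorname{sgn}(u)\cdot\min(2^kh|u|,\,h^{10}),\qquad
 \alpha_k=\beta_k+e_k\qquad(0\le k\le K).
\]
Then $|e_0|=h|u|\ge4^{-K}$, $|e_k|\le|e_{k+1}|\le2|e_k|$, and
$|e_K|=h^{10}$. Starting from $\hat Y_0=Y_0$, define
\[
 \hat T_k=T(\hat Y_k,\alpha_k),\qquad
 \rho_k=\rho(\hat Y_k,\alpha_k),\qquad
 \hat Y_{k+1}=\Dil_a\Rep_{\hat T_k}\hat Y_k\qquad(0\le k\le K),
\]
and let $\hat X=\Rep_{T_{K+1}}\hat Y_{K+1}$. By Lemma~\ref{lem:small}
and Corollary~\ref{cor:step}, these are well-defined, and
$(\hat Y_k,\alpha_k)$ is $(K+2-k)c$-regular for $0\le k\le K$.

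We claim that $\ln(\hat T_k/T_k)$ has the sign of~$-u$ for
$0\le k\le K$. By Lemma~\ref{lem:small}, $\ln F$ and $\ln F'$ are
$O(1)$-Lipschitz on~$J$. Hence
\[
 \ln(\hat T_0/T_0)=-\ln(F(\alpha_0)/A)+O(4^{-K})=-u+O(h|u|),
\]
which proves the claim for $k=0$. Since
$\rho_0=F'(\alpha_0)/F(\alpha_0)$, we likewise get
$\ln(\rho_0/D_0)=O(|u|/h)=O(|e_0|/h^2)$. For $1\le k<K$,
equation~\eqref{eq:steprho} and Lemma~\ref{lem:kernel}.\ref{k:real} give
$\ln(\rho_k/D_k)=O(|e_k|/h)$. The same lemma gives
\[
 \ln M(\alpha_{k+1},\alpha_k)-\ln M(\beta_{k+1},\beta_k)=O(|e_k|/h)
 \qquad(0\le k<K).
\]
Inserting these bounds into~\eqref{eq:stepT}, we find
\[
 \ln(\hat T_{k+1}/T_{k+1})=c\,e_k\ln2+O(|e_k|/h^2)\qquad(0\le k<K).
\]
As $c=h^{-15}$, the first term determines the sign, and the claim
follows. By Lemma~\ref{lem:order} and induction, we have
$\hat X\preceq X$ if $u>0$, and $X\preceq\hat X$ if $u<0$.

It remains to evaluate~$\hat X$. By~\eqref{eq:geometric}
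and~\eqref{eq:half}, $\E\sqrt{\hat X}=1/(1+W)$, where
\[
 W=T_{K+1}\Big(1-\E\sqrt{\hat Y_{K+1}}\Big)=\Theta(a^{e_K}/\rho_K),
\]
and $1\le\rho_K\le O(h^{-2})$ by Lemma~\ref{lem:pole}. If $u>0$, then
$a^{e_K}=2^{h^{-5}}$, and so $\E\sqrt X\le\E\sqrt{\hat X}\le2^{-K}$. If
$u<0$, then $a^{e_K}=2^{-h^{-5}}$, and so
$1-\E\sqrt X\le1-\E\sqrt{\hat X}\le W\le2^{-2K-1}$. In both cases the
statement follows from~\eqref{eq:hellinger}.
\end{proof}

\noindent To obtain hardness, we feed the amplifier with a likelihood
ratio whose moments are affine functions of the bias of a polynomial.

\begin{thm}\label{thm:gap}
Let $L\in\PP$. From an instance~$I$ one can compute in polynomial time
an experiment $(P,U)$, and hence a state~$x$ of a labelled Markov chain
over $\{0,1\}$ whose probabilities are multiples of~$1/4$, such that
$d(x,\coin)=\tv(P,U)$ and
\[
 I\in L\implies d(x,\coin)\ge1-2^{-|I|},\qquad
 I\notin L\implies d(x,\coin)\le2^{-|I|}.
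\]
\end{thm}

\begin{proof}
Take $q=q_1+\dots+q_m$ from Lemma~\ref{lem:bias}, with~$n$ variables and
bias~$\eta$, so that $|\eta|\ge2^{-n}$. Let~$K$ be the least power of
two with $K\ge\max(K_0,(m+n)^2,|I|)$, and put $\epsilon=h^{17}$.

\emph{The input experiment.} Words consist of $\log_2m$ padding bits,
then $\xi\in\{0,1\}^n$, then bits $r_1,\dots,r_{m-1}$, and a last
bit~$t$. Put $r_0=r_m=0$ and
\[
 s_j=(-1)^{t+q_j(\xi)+r_{j-1}+r_j}\qquad(1\le j\le m).
\]
The fair fragment emits a uniformly random word of this length. The
other fragment secretly picks~$j$ uniformly while it emits the padding.
It emits all bits except~$t$ fairly, and then picks~$t$ so that $s_j=1$.
As~$q_j$ is a monomial or~$0$, it needs to remember only~$j$, its
position, and one further bit. The likelihood ratio is
$1+\frac1m\sum_js_j$. Dilution by~$\epsilon$, which is a power of~$1/2$,
yields an experiment with likelihood ratio
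\[
 Y_0=1+\frac\epsilon m\sum_{j=1}^ms_j .
\]

\emph{Its moments.} Fix $\xi$ and~$t$. Since~$m$ is even,
$(r_1,\dots,r_{m-1})\mapsto(s_1,\dots,s_m)$ is a bijection onto the sign
vectors with product $(-1)^{q(\xi)}$. So the law of~$s$ has density
$1+\eta\prod_js_j$ with respect to the uniform distribution. Writing
$\E_0$ for expectation under the latter, we have
$F(\theta)=\E Y_0^\theta-1=F_0(\theta)+\eta\Delta(\theta)$, where
\begin{align*}
 F_0(\theta)&=\E_0Y_0^\theta-1
  =2^{-m}\sum_{i=0}^m\binom mi
   \Big(1+\epsilon\Big(\frac{2i}m-1\Big)\Big)^\theta-1,\\
 \Delta(\theta)&=\E_0\Big[Y_0^\theta\prod_js_j\Big]
  =(\epsilon/m)^m\,\theta(\theta-1)\cdots(\theta-m+1)\,
   \E(1+\epsilon V)^{\theta-m}.
\end{align*}
Here~$V$ is the average of~$m$ independent variables uniform on
$[-1,1]$. The last equality applies
$\frac12(g(1)-g(-1))=\frac12\int_{-1}^1g'$ in each coordinate.

Put $A=F_0(3/2)$ and $A'=F_0'(3/2)$. Both are $\Theta(\epsilon^2/m)$ by
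Lemma~\ref{lem:small}, and neither depends on~$\eta$. At $\theta=3/2$,
the product $\theta(\theta-1)\cdots(\theta-m+1)$ has an even number of
negative factors and lies in $[1/2,m^m]$. The expectation following it
is $\Theta(1)$, because $m\epsilon\le h^{16}$. Thus, at $\theta=3/2$,
\[
 \Omega((\epsilon/m)^m)\le\Delta\le O(\epsilon^m),\qquad
 |\Delta'/\Delta|\le2m+1 .
\]
It follows that $u=\ln(1+\eta\Delta(3/2)/A)$ has the sign of~$\eta$.
Since $m\ge4$, we have $|u|=O(m\epsilon^2)\le h^{10}$. Since
$m+n\le\sqrt K$, we have $|u|=\Omega(2^{-n}(\epsilon/m)^m)$ and hence
$|u|\ge2^{-K}$. Finally, $F'(3/2)/A'=1+O(m|u|)$, so
$|\ln(F'(3/2)/A')|\le|u|/h$. The hypotheses of
Theorem~\ref{thm:amplifier} are satisfied.

\emph{The schedule.} All~$T_k^*$ lie in $[2,2^{2c}]$. They are given
explicitly through the sum for~$F_0$ and through~\eqref{eq:gamma}.
Elementary functions and the Gamma function can be evaluated in time
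polynomial in the number of digits~\cite{BZ10}, and~$\Gamma'$ is
obtained by a difference quotient. So in polynomial time we find
integers~$p_k$ within distance~$1$ of $2^{3c}/(1+T_k^*)$. The numbers
$T_k=2^{3c}/p_k-1$ have relative error $O(2^{-c})$, and thus form a
schedule.

We realize its output by Lemma~\ref{lem:realize}. The fair fragment
never has more than $O(Kc)$ states, so each of the $O(K)$ operations
adds $O(Kc)$ states to the other fragment. The final experiment
therefore has $O(K^2c)$ states, which is polynomial in~$|I|$.
Theorem~\ref{thm:amplifier} and Lemma~\ref{lem:close} give the claimed
bounds.
\end{proof}

\begin{cor}\label{cor:approx}
It is \#P-hard to approximate $d(x,\coin)$ within any fixed additive
error below~$1/2$, or within any factor polynomial in the size of the
chain.
\end{cor}

\noindent Of course, error~$1/2$ is achieved by always answering~$1/2$.

\section{Distance to a Fixed Specification}

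\noindent We now replace the fair coin with a state~$y$ of an arbitrary
fixed labelled Markov chain, the \emph{specification}. The input is a
state~$x$ of another chain over the same alphabet. An \emph{atom}
of~$\Tr_y$ is a trace of positive probability. We write $\kappa(y)$ for
the $\Tr_y$-probability of the set of traces that are not atoms.

\begin{lem}\label{lem:atoms}
In each bottom strongly connected component of a labelled Markov chain,
either no state has an atom, or every state has a single trace. All
atoms of~$\Tr_y$ are ultimately periodic, and $\kappa(y)$ is the
probability of reaching a component of the first kind from~$y$.
\end{lem}

\begin{thm}\label{thm:fixed}
Fix a specification~$y$ and a rational $\varepsilon>0$. The problem of
approximating $d(x,y)$ within additive error~$\varepsilon$ is solvable
in polynomial time if $\varepsilon>\kappa(y)/2$, and is \#P-hard if
$\varepsilon<\kappa(y)/2$.
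\end{thm}

\begin{proof}
\emph{Upper bound.} Let $\kappa(y)<2\varepsilon$, and fix a finite
set~$E$ of atoms with $\Tr_y(E)\ge1-2\varepsilon$. For an ultimately
periodic trace~$\pi$, the number $1-\Tr_x(\{\pi\})$ is a reachability
probability in the product of the input chain with a lasso spelling
out~$\pi$. So
$p=\sum_{\pi\in E}\min(\Tr_x(\{\pi\}),\Tr_y(\{\pi\}))$ is computable in
polynomial time. Now $1-d(x,y)$ is the total mass of the minimum of the
measures $\Tr_x$ and~$\Tr_y$. Of this mass, $p$ lies on~$E$, and at most
$2\varepsilon$ lies elsewhere. Hence $1-p-\varepsilon$ is within
distance~$\varepsilon$ of $d(x,y)$.

\emph{Lower bound.} Let $\kappa(y)>2\varepsilon$. We extract almost fair
bits from the specification, and replace them with the bits of the
source from Theorem~\ref{thm:gap}. Let~$C$ be the union of the bottom
components without atoms. Fix a time~$t_0$ at which the specification is
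in~$C$ with probability $\kappa'>2\varepsilon$.

For a word~$v$ and $s,s'\in C$, let $Q_v(s,s')$ be the probability of
moving from~$s$ to~$s'$ while emitting~$v$. Let~$\lambda_\ell$ be the
largest probability with which a state in~$C$ emits a given word of
length~$\ell$. As there are no atoms, K\H{o}nig's lemma shows that
$\lambda_\ell\to0$. For a uniformly random map
$\chi\colon\act^\ell\to\{\pm1\}$, the squares of the entries of
$Q_\chi=\sum_v\chi(v)Q_v$ have expected sum
\[
 \sum_{s,s',v}Q_v(s,s')^2\le|C|\,\lambda_\ell .
\]
So we can fix $\ell$ and~$\chi$, depending only on the specification,
such that every row of~$Q_\chi$ has $\ell_1$-norm at most~$1/2$. A
\emph{segment} is a word $v_1\cdots v_N$ with all $v_i\in\act^\ell$,
where $N\ge1$ is chosen below. It \emph{encodes} the bit~$b$ given by
$(-1)^b=\prod_i\chi(v_i)$. From any state in~$C$, the expectation of
this sign is a row sum of~$Q_\chi^N$. Each bit is therefore encoded with
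a probability within $2^{-N-1}$ of~$1/2$.

For a fragment~$P$, define a trace distribution $\Lambda(P)$ as follows.
Run the specification for~$t_0$ steps. If it is not in~$C$, let it
continue unchanged. Otherwise run~$P$, and for each bit that~$P$ emits,
let the specification emit one segment, conditioned on encoding that
bit. When~$P$ exits, let the specification continue unchanged.

This is the trace distribution of a labelled Markov chain that is
computable in time polynomial in~$|P|$ and~$N$. Inside a segment, the
chain stores the states of~$P$ and of the specification, the bit to be
encoded, the position, the current incomplete~$v_i$, and the product of
the signs so far. The conditional transition probabilities are found by
dynamic programming, and each transition of~$P$ is merged with the first
step of its segment.

Let $(P,U)$ be the experiment of Theorem~\ref{thm:gap} for an
instance~$I$, and put $N=3|U|+|I|$. Let~$\mu_w$ be the trace
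distribution above, conditioned on being in~$C$ at time~$t_0$ and on the
fragment emitting~$w$. It is the same for $P$ and~$U$, so
\[
 \Lambda(P)-\Lambda(U)=\kappa'\sum_w(P(w)-U(w))\,\mu_w .
\]
The words~$w$ form a prefix-free set, and their bits can be read off the
trace. The~$\mu_w$ are thus mutually singular, whence
$\tv(\Lambda(P),\Lambda(U))=\kappa'\tv(P,U)$.

The measure~$\Tr_y$ is generated by the same procedure as $\Lambda(U)$,
except that each bit is drawn with the probability that an unconditioned
segment encodes it. Couple the two procedures bit by bit. While they
agree, each further bit causes a disagreement with probability at
most~$2^{-N}$. By the length bound in Lemma~\ref{lem:close},
$\tv(\Lambda(U),\Tr_y)\le2^{-N}8^{|U|}=2^{-|I|}$.

Consequently, $\tv(\Lambda(P),\Tr_y)$ is at least $\kappa'-2^{1-|I|}$ if
$I\in L$, and at most $2^{1-|I|}$ otherwise. Since
$\kappa'>2\varepsilon$, an approximation within~$\varepsilon$ decides
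all but finitely many instances of~$L$. As $L\in\PP$ was arbitrary, this
proves \#P-hardness.
\end{proof}

\begin{expl}
\begin{enumerate}
\item A strongly connected specification with more than one trace has
  $\kappa=1$. Unless $\mathrm P=\PP$, no polynomial-time algorithm then
  guarantees a constant error smaller than that of always
  answering~$1/2$.
\item A specification that almost surely ends up repeating a termination
  symbol has $\kappa=0$. Every fixed error is achievable in polynomial
  time.
\item Suppose that the first transition leads with equal probability to
  the fair coin or to a state that emits~$0$ forever. Then the threshold
  is~$1/4$.
\end{enumerate}
\end{expl}

\section{Applications}

\noindent We record what Theorem~\ref{thm:gap} means for games and
logics, and for two common variants of the distance.

\subsubsection*{Strategies and Distinguishing Formulae}
A winning strategy of Spoiler certifies a lower bound on a distance, and
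one of Duplicator certifies an upper bound. The following statement does
not depend on the rules of any particular game, or on the way strategies
are represented.

\begin{cor}\label{cor:certificates}
Fix $0<\varepsilon<1/2$, and call a state~$x$ \emph{near} if
$d(x,\coin)\le\varepsilon$ and \emph{far} if
$d(x,\coin)\ge1-\varepsilon$. Suppose that some polynomial-time verifier
accepts a polynomial-size certificate for every far state, and no
certificate for any near state. Then $\NP=\PP$. The same holds with near
and far exchanged.
\end{cor}

\begin{proof}
Composing the verifier with the reduction of Theorem~\ref{thm:gap} puts
every $L\in\PP$ into $\NP$ in the first case, and its complement in the
second. The class $\PP$ is closed under complement.
\end{proof}

\noindent By Toda's theorem~\cite{Toda91}, $\NP=\PP$ would collapse the
polynomial hierarchy. Barring this, in any game that characterizes trace
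distance, each player has winning positions for which no small and
efficiently checkable strategy exists.

Similarly, consider a real-valued logic whose formulae are non-expansive
for trace distance and can be evaluated to fixed precision in polynomial
time. Suppose that for some constant $\zeta>0$, any two states at
distance at least $1-\zeta$ have truth values differing by at
least~$\zeta$ on some polynomial-size formula. Such formulae are
certificates as in Corollary~\ref{cor:certificates}, with
$\varepsilon=\zeta/8$, so again $\NP=\PP$.

\subsubsection*{Finite Words and Bounded Depth}
Fragments are labelled Markov chains on finite words in the sense
of~\cite{Kiefer18}. Theorem~\ref{thm:gap}, read as a statement about
$\tv(P,U)$, thus shows that the \#P-hardness of approximation in that
setting holds for every constant error below~$1/2$. In particular, the
sampling algorithm for acyclic chains has no polynomial-time extension
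to all terminating chains unless $\mathrm{BPP}=\PP$.

The same hardness holds for $d_H(x,\coin)$ when the depth~$H$ is part of
the input and written in binary. Indeed, take $H=8^{|P|}2^{|I|}$. By
Lemma~\ref{lem:close} and Markov's inequality, $P$ emits more than~$H$
bits with probability at most~$2^{-|I|}$. The event that the trace has a
prefix~$w$ with $|w|\le H$ and $P(w)>U(w)$ then shows that
$d_H(x,\coin)\ge d(x,\coin)-2^{-|I|}$.

\section{Conclusion and Future Work}

\noindent We have shown that telling almost equivalent labelled Markov
chains from almost perfectly distinguishable ones is PP-hard, although
both extreme cases are decidable in polynomial time. For every fixed
specification, the boundary between tractable and \#P-hard additive
error lies at half the atomless mass of its trace distribution. The
cause is that nested loops can produce exponentially sharp thresholds in
distinguishability with polynomially many states. Any efficient generic
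method for finding strategies or formulae in conformance games must
therefore, under standard assumptions, leave out probabilistic trace
distance.

We do not determine the exact complexity class of the approximation
problem. For chains on finite words, the gap between \#P and
PSPACE~\cite{Kiefer18} remains, and we have not treated the boundary
case $\varepsilon=\kappa(y)/2$ of Theorem~\ref{thm:fixed}. Our amplifier
nests polynomially many loops, and it would be interesting to know how
the complexity depends on this nesting depth.

\appendix

\subsection*{Proof of Lemma~\ref{lem:bias}}

\noindent Let~$C$ be the circuit for~$I$, with at least one input, and
call $g=\sum_\xi(-1)^{C(\xi)}$ its gap. This is an even number, and it
is positive iff $I\in L$. Using two more inputs, select between two
copies of~$C$, a circuit of gap~$-2$, and a circuit of gap~$0$. The
resulting circuit has gap $2g-2$, which is positive if $I\in L$ and
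negative otherwise.

Write this circuit with NAND gates. For each gate introduce variables
$g_i$ and~$t_i$, let $g_i',g_i''$ be the variables of its arguments, and
put
\[
 q=g_{\mathrm{out}}+\sum_it_i\,(g_i+1+g_i'g_i'').
\]
Averaging $(-1)^q$ over the~$t_i$ annihilates every assignment in which
some gate has the wrong value. So the bias of~$q$ is a positive multiple
of the gap. Expand~$q$ into monomials and pad with zeros. \qed

\subsection*{Proof of Lemma~\ref{lem:close}}

\noindent Let~$\mu_w$ be the law of~$w$ followed by fair bits. Then
$\Tr_x=\sum_wP(w)\mu_w$ and $\Tr_\coin=\sum_wU(w)\mu_w$. The~$\mu_w$
that occur are mutually singular by prefix-freeness, which gives the
first claim.

For~\eqref{eq:hellinger}, note that
$\frac12\E|X-1|=1-\E\min(1,X)\ge1-\E\sqrt X$. The Cauchy-Schwarz
inequality, applied to $|X-1|=|\sqrt X-1|(\sqrt X+1)$, gives
$\E|X-1|\le2(2-2\E\sqrt X)^{1/2}$.

From every reachable state of~$P$, the exit is reached within $|P|$
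steps with probability at least $4^{-|P|}$. So the expected length is at
most $|P|\,4^{|P|}\le8^{|P|}$. \qed

\subsection*{Proof of Lemma~\ref{lem:realize}}

\noindent For dilution, $U'$ emits~$c$ fair bits and then runs~$U$. The
fragment~$P'$ also emits~$c$ fair bits, and tosses a hidden fair coin
with each of them. If all hidden coins show heads, it runs~$P$;
otherwise it runs a copy of~$U$. A padding followed by~$w$ thus has
probability $2^{-c}(aP(w)+(1-a)U(w))$ in~$P'$, and $2^{-c}U(w)$ in~$U'$.

For repetition, both fragments emit~$b$ fair bits and compare the number
they represent with~$r$. This takes $O(b)$ states and no hidden choices.
If the number is below~$r$, which has probability $1/(1+T)$, they exit.
Otherwise they run~$P$ and~$U$, respectively, and start over. The
fragment~$U'$ is fair. By prefix-freeness, every emitted word decomposes
uniquely into comparison strings and words $w_1,\dots,w_G$ of~$U$. Its
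likelihood ratio is $\prod_iP(w_i)/U(w_i)$. \qed

\subsection*{Proof of Lemma~\ref{lem:order}}

\noindent If~$g$ is non-negative and concave, then so are
$x\mapsto g(1-a+ax)$ and $x\mapsto\E g(xZ)$, for any $Z\ge0$ of
mean~$1$. The first fact settles dilution. The second allows us to
replace the factors of a product one at a time, so
$\Rep_TX\preceq\Rep_TX'$. By Jensen's inequality,
$\E g(X'^{(1)}\cdots X'^{(i)})$ is non-increasing in~$i$. Geometric
variables increase stochastically with their mean, so
$\Rep_TX'\preceq\Rep_{T'}X'$. \qed

\subsection*{Proof of Lemma~\ref{lem:kernel}}

\noindent Taylor's formula reads
\begin{equation}\label{eq:taylor}
 \varphi_\theta(y)=\theta(\theta-1)\,y^2
 \int_0^1(1-t)(1+ty)^{\theta-2}\,dt .
\end{equation}

\emph{Item~\ref{k:phi}.} For $y\ge-1/2$ and $0\le t\le1$, we have
$\frac12\max(1,t|y|)\le1+ty\le2\max(1,|y|)$. Also
$\int_0^1t^{\sigma-2}dt\le5$. This gives the two claims
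on~$\varphi$. The claim on~$\varphi'_\theta$ follows from
$\varphi_\theta'(0)=0$ and
$|\varphi_\theta''(y)|\le4|\theta(\theta-1)|$.

\emph{Item~\ref{k:decay}.} For complex~$y$ with $|\arg y|\le1$, we have
$|1+ty|\ge\max(1,t|y|)$ and $|\arg(1+ty)|\le|\arg y|$.
So~\eqref{eq:taylor} gives
\[
 |\varphi_\theta(y)|\le
 O(1+|\theta|^2)\,e^{|\im\theta|\,|\arg y|}\,\omega_\sigma(y).
\]
As $\sigma<\re z<2$, we may rotate the ray of integration in the
definition of~$M$ to $\arg y=\vartheta$, for any $|\vartheta|\le1$.
There $|y^{-z}|=|y|^{-\re z}e^{\vartheta\im z}$, and
\[
 \int_0^\infty\omega_\sigma(r)\,r^{-\re z-1}dr
 =\frac1{2-\re z}+\frac1{\re z-\sigma}=O(1/h).
\]
The two bounds are obtained with $\vartheta=0$ and with
$\vartheta=-\operatorname{sgn}(\im z)$.

\emph{Item~\ref{k:real}.} The second factor in~\eqref{eq:gamma} is
positive and analytic on a neighbourhood of $J\times J$. Hence
$\ln M+\ln(z-\theta)$ and $D-1/(z-\theta)$ are bounded, and so are their
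derivatives. The claims follow since~$h$ is small.

\emph{Item~\ref{k:sign}.} We have
$-\varphi_{1/2}(y)=\frac12(\sqrt{1+y}-1)^2$, so $-M(1/2,z)$ is positive
and continuous on~$J$. Next,
$-\re\varphi_{1+i\tau}(y)=(1+y)(1-\cos(\tau\ln(1+y)))\ge0$. Substituting
$t=\ln(1+y)$ and restricting to $0\le t\le1$ gives
\[
 -\re M(1+i\tau,z)\ge\Omega(1)\int_0^1(1-\cos\tau t)\,dt
 =\Omega(\min(\tau^2,1)).
\]
This proves the lemma. \qed

\subsection*{Proof of Lemma~\ref{lem:small}}

\noindent By~\eqref{eq:taylor},
$F(\theta)=v\,(\theta(\theta-1)/2+O(h))$ uniformly on the complex disc
$|\theta|\le3$. Cauchy's estimates give the bounds on $F$, $F'$
and~$F''$. In particular $\psi(\alpha+h/2)=O(1)$, which yields~(R1). For
$|\tau|\le h^{-16}$ we have $|\tau\ln Y|\le2h$, so
\[
 -\re F(1+i\tau)=\E[Y(1-\cos(\tau\ln Y))]=\Omega(\tau^2v).
\]
For $|\tau|\ge h^4$ this gives $-\re\psi(1+i\tau)=\Omega(h^8)$, which
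yields~(R2). \qed

\subsection*{Proof of Lemma~\ref{lem:atoms}}

\noindent Suppose that some state of a bottom component has an atom.
Choose a state~$s$ of the component and a trace $\pi=b\pi'$, with
$b\in\act$, for which $p=\Tr_s(\{\pi\})$ is maximal. We have
\[
 p=\sum_{s'}\gamma(s)(b,s')\,\Tr_{s'}(\{\pi'\}).
\]
By maximality, every transition from~$s$ is labelled~$b$, and every
successor~$s'$ has $\Tr_{s'}(\{\pi'\})=p$. Iterating this, we see that
every infinite path from~$s$ is labelled~$\pi$. So every state of the
component has a single trace. That trace labels a lasso, and is hence
ultimately periodic.

A bottom component is reached from~$y$ almost surely. Thus $\Tr_y$ is a
countable mixture of laws of the form ``a fixed word, followed by a
trace of a state in a bottom component''. Each of these laws is atomless
or concentrated on one ultimately periodic trace, according to the kind
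of the component. The remaining claims follow. \qed

\end{document}
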